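\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools,tikz-cd}
\usepackage[margin=1in]{geometry}
\usepackage[hidelinks]{hyperref}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{eg}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\newtheorem{fact}[thm]{Fact}
\numberwithin{equation}{section}

\newcommand{\NN}{\mathbb N}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\CC}{\mathbb C}
\newcommand{\OO}{\mathcal O}
\newcommand{\VV}{\mathcal V}
\newcommand{\cfl}{\mathrm{CFl}}
\newcommand{\qfl}{\mathrm{QFl}}
\newcommand{\NC}{\mathrm{NC}}
\newcommand{\Cl}{\mathrm{Cl}}
\newcommand{\Mov}{\operatorname{Mov}}
\newcommand{\For}{\operatorname{For}}
\newcommand{\ev}{\operatorname{ev}_0}
\newcommand{\Xo}{\mathring X}
\newcommand{\forest}[1]{\mathfrak P_{#1}}
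\newcommand{\grove}[1]{\widetilde{\mathfrak P}_{#1}}
\newcommand{\xl}{\mathbf x}
\newcommand{\tl}{\mathbf t}

\title[Double grove polynomials and Coxeter flag varieties]{Double grove polynomials and $K$-theoretic positivity for Coxeter flag varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the classes dual to the cells of a Coxeter flag variety multiply positively in torus-equivariant $K$-theory, for every semisimple group, Coxeter element and parabolic subgroup. For the quasisymmetric flag variety we represent these classes by double grove polynomials, which extend the grove polynomials of Nadeau--Spink--Tewari. As consequences, Coxeter Schubert classes have positive structure constants in all Lie types, and forest polynomials expand into grove polynomials with alternating signs.
\end{abstract}

\maketitle

\section{Introduction}

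The Bruhat decomposition of a flag variety $G/P$ gives two bases of its torus-equivariant $K$-homology: the structure sheaves of the Schubert varieties, and the ideal sheaves of their boundaries. Both dual bases multiply positively. Extending theorems of Graham \cite{Gr} and Brion \cite{Br02}, Anderson--Griffeth--Miller \cite{AGM} showed that up to a predictable sign the structure constants lie in
\[
R_+=\NN[e^{-\alpha_1}-1,\ldots,e^{-\alpha_r}-1],
\]
where the $\alpha_i$ are the simple roots. The proof relies on moving subvarieties into general position.

For each Coxeter element $c$, Bergeron--Gagnon--Spink--Tewari \cite{BGST} constructed a union of toric varieties in $G/B$, the \emph{Coxeter flag variety}, with an affine paving
\[
\cfl_c=\bigsqcup_{u\in\NC_c}\Xo(u)
\]
indexed by the $c$-noncrossing partitions. It is reducible in general, and general position arguments do not apply. For $c=s_{n-1}\cdots s_1$ in type A it is the quasisymmetric flag variety $\qfl_n$ \cite{BGNST2}, where positivity has been proved by algebraic means. Nadeau--Spink--Tewari \cite{NST} showed that their grove polynomials are dual to the cells of $\qfl_n$ in ordinary $K$-theory, that they multiply positively, and that Grothendieck polynomials expand positively into them. The double forest polynomials of \cite{BGNST1} do the same in equivariant cohomology, and explicit rules for several of the coefficients are given in \cite{BLW,Lee,Sam}. To our knowledge equivariant $K$-theory has not been treated even for $\qfl_n$. For general $c$, positivity of products in ordinary cohomology was left open in \cite[Question 1.3]{BGST}.

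In this paper we prove positivity in equivariant $K$-theory for every $G$, every $c$, and every parabolic subgroup $P$. We show that the image $\cfl_c^P$ of $\cfl_c$ in $G/P$ is paved by its intersections with the Schubert cells. Write $|u|$ for the dimension of the cell indexed by $u$. Let $(g_u)$ be the basis of $K_T^\bullet(\cfl_c^P)$ dual to the ideal sheaves of the boundaries of the cells. Our main result, Theorem~\ref{thm:coxeter}, states that
\begin{align}
g_ug_v&=\sum_w(-1)^{|w|-|u|-|v|}\,c_{u,v}^w\,g_w &&\text{with }c_{u,v}^w\in R_+,\label{eq:introprod}\\
[\OO_{X_w}]\big|_{\cfl_c^P}&=\sum_u(-1)^{|u|-\ell(w)}\,a_w^u\,g_u &&\text{with }a_w^u\in R_+,\label{eq:introschub}
\end{align}
where $X_w$ is an opposite Schubert variety. We prove the corresponding statements for the basis dual to the structure sheaves of the cell closures as well. Taking terms of lowest order answers the question from \cite{BGST} in all types, equivariantly. Our proof of \eqref{eq:introprod} is a subtraction-free algorithm, although we do not obtain a closed Littlewood--Richardson rule. Once the paving is in place, \eqref{eq:introschub} is an application of \cite{AGM}.

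The source of \eqref{eq:introprod} is that each cell is an orbit of a commutative unipotent group. This forces a sign condition on the fan of its closure, as in the work of Arzhantsev--Romaskevich \cite{AR} on additive actions. We use that condition to straighten the rounded sheaves of Thomsen \cite{Ths} and Bondal \cite{Bon}, and we express the diagonal through the same sheaves. The latter step is a $K$-theoretic version of the displacement rule of Fulton--Sturmfels \cite{FS}. Other versions are due to Shah \cite{Sha} and Wang \cite{Wan}, and Hanlon--Hicks--Lazarev \cite{HHL} use rounded sheaves to resolve the diagonal. The outcome, Theorem~\ref{thm:paving}, applies to any toric paving with such group actions.

Finally, for $\qfl_n$ we represent the $g_u$ by explicit polynomials, which we obtain by deforming the vine model of \cite{BGNST1}. They complete the following square of specializations.
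\[
\begin{tikzcd}[column sep=large]
\text{double grove polynomials}\ar[r,"\beta=0"]\ar[d,"\tl=0"']&\text{double forest polynomials}\ar[d,"\tl=0"]\\
\text{grove polynomials}\ar[r,"\beta=0"]&\text{forest polynomials}
\end{tikzcd}
\]
The operators used in the construction also show that forest polynomials expand into grove polynomials with alternating signs, which answers the question in \cite[Remark 4.10]{NST}.

\section{Background}

Varieties are complex and reduced, but may be reducible. We write $\NN=\{0,1,2,\ldots\}$.

\subsection{Localization and toric varieties}
Let $T$ be a torus with character lattice $M$. Put $V=M\otimes\mathbb R$ and $R=\ZZ[M]$, and let $\mathbb K$ be the fraction field of $R$. Let $Z$ be a projective $T$-variety with finitely many fixed points, and let $K^T_\bullet(Z)$ be its Grothendieck group of equivariant coherent sheaves. By the localization theorem \cite{Tho}, the classes $[\OO_p]$ for $p\in Z^T$ are a basis of $K_\bullet^T(Z)\otimes_R\mathbb K$. We write $\varepsilon_p(\mathcal F)$ for the coefficient of $[\OO_p]$ in a class $\mathcal F$, and set
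\[
\langle f,\mathcal F\rangle=\sum_{p\in Z^T}f(p)\,\varepsilon_p(\mathcal F)\qquad\text{for }f\colon Z^T\to\mathbb K .
\]
When $f$ records the fibers of a vector bundle $\mathcal E$, this is the Euler characteristic $\chi(\mathcal E\otimes\mathcal F)$.

Let $Y\subset Z$ be a normal orbit closure, so that $Y$ is a toric variety \cite{CLS}. The orbit closures in $Y$ are its \emph{faces}, and those of codimension one are its \emph{facets}. Let $M_Y$ be the lattice of weights of rational eigenfunctions on $Y$, and let $V_Y$ be its real span. Order of vanishing along a facet $D$ gives a linear function $\nu_D$ on $V_Y$. A face $E$ corresponds to the cone $\sigma_E\subset V_Y^*$ spanned by the $\nu_D$ with $D\supseteq E$. For $p\in Y^T$ we put
\[
C_p(Y)=\sigma_p^\vee=\{y\in V_Y:\nu_D(y)\ge0\text{ for all facets }D\ni p\},
\]
and we put $C_p(Y)=\varnothing$ if $p\notin Y$. The faces of the cone $C_p(Y)$ are the $C_p(E)$ with $p\in E\subseteq Y$.

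For a sheaf $\mathcal F$ on $Y$, the coefficient $\varepsilon_p(\mathcal F)$ is the character of its sections on the affine toric chart at $p$. Here a formal series $S$ in the $e^m$ is identified with $f/g\in\mathbb K$ whenever $gS=f$ with $f,g\in R$ and $g\ne0$. This identification is well defined and $R$-linear.

\subsection{Coxeter flag varieties}
Let $G\supset B\supset T$ be a semisimple group of adjoint type, a Borel subgroup and a maximal torus. Then $M$ is the root lattice. Let $W$ be the Weyl group and $U_\gamma$ the root subgroups. As in \cite{NST}, $X^w$ is the closure of a $B$-orbit. We write $X_w$ for the opposite Schubert variety, $\partial X_w$ for its boundary, and $X^v_w=X^v\cap X_w$.

We denote the Bruhat order by $\le$ and the absolute order by $\le_{\mathrm{abs}}$. For a product $c$ of all the simple reflections in some order, $\NC_c=\{x:x\le_{\mathrm{abs}}c\}$ is a lattice, and inversion carries it to $\NC_{c^{-1}}$. Let $\Mov(x)$ be the image of $x-1$ on $V$. We use three standard properties \cite[Chapter 2]{Arm}. If $x$ is a product of reflections in linearly independent roots, then these roots span $\Mov(x)$. We have $s_\gamma\le_{\mathrm{abs}}x$ if and only if $\gamma\in\Mov(x)$. If $y\le_{\mathrm{abs}}x$, then $\Mov(x)=\Mov(xy^{-1})\oplus\Mov(y)$.

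The variety $\cfl_c$ is the union of the $w^{-1}X^{wc}_w$ over all $w$ with $\ell(wc)=\ell(w)+\ell(c)$. There is a bijection from $\NC_c$ to the set of $c$-clusters, and we write $\Cl_c^+(u)$ for the set of positive roots in the cluster of $u$.

\begin{fact}[{\cite[Theorems A, B and C]{BGST}}]\label{fact:cfl}\leavevmode
\begin{enumerate}
\item A closed $T$-stable subvariety of $G/B$ lies in $\cfl_c$ if and only if its fixed points lie in $\NC_c$.
\item The sets $\Xo(u)=\cfl_c\cap BuB/B$ for $u\in\NC_c$ cover $\cfl_c$. As a $T$-variety, $\Xo(u)$ is the representation with weights $-u\alpha$ for $\alpha\in\Cl_c^+(u)$.
\item The closure $X(u)$ of $\Xo(u)$ is a translated Richardson variety of the form $w^{-1}X^{wc'}_w$.
\end{enumerate}
\end{fact}

\begin{fact}[{\cite{FZ}; see \cite[Sections 2--3]{Ste} for arbitrary $c$}]\label{fact:cluster}
Each $\Cl_c^+(u)$ is part of a basis of $M$. The cones spanned by subsets of the sets $\Cl_c^+(u)$ form a fan, and every positive root spans a ray of this fan.
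\end{fact}

\begin{fact}[{\cite[Theorem 4.1]{AGM}}]\label{fact:agm}
Let $Y\subset G/P$ be an irreducible closed $T$-stable subvariety with rational singularities. Let $\partial\subset Y$ be a $T$-stable Cohen--Macaulay effective divisor supporting an ample line bundle. For every minimal coset representative $w$, both
\[
\chi\big([\OO_{X_w}]\cdot[\OO_Y(-\partial)]\big)\qquad\text{and}\qquad\chi\big([\OO_{X_w}(-\partial X_w)]\cdot[\OO_Y]\big)
\]
lie in $(-1)^{\dim Y-\ell(w)}R_+$.
\end{fact}

The cited theorem is phrased in terms of power series in the $e^{-\alpha_i}-1$. An element of $R$ whose series has nonnegative coefficients lies in $R_+$, as one sees by equating all the variables and applying Pringsheim's theorem.

\subsection{Grove polynomials}
An \emph{indexed forest} $F$ is a sequence of plane binary trees, almost all trivial, with leaves numbered $1,2,\ldots$ from left to right. Its number of internal nodes is $|F|$. We write $F\in\For_n$ if the leaves of its nontrivial trees are at most $n$. A node is \emph{terminal} if both its children are leaves. If these leaves are $i$ and $i+1$, then contracting the node to a leaf gives a forest $F/i$. Put
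\[
\mathsf R_if=f(x_1,\ldots,x_{i-1},0,x_i,x_{i+1},\ldots),\qquad \mathsf T_if=(\mathsf R_{i+1}f-\mathsf R_if)/x_i .
\]
The \emph{grove extractors} are defined by $\hat{\mathsf G}_\varnothing=\mathrm{id}$ and by $\hat{\mathsf G}_F=\hat{\mathsf G}_{F/i}(1+\beta x_i)\mathsf T_i$ if the contracted node is a right child, $\hat{\mathsf G}_F=\hat{\mathsf G}_{F/i}\mathsf T_i$ otherwise. We treat $\beta$ as an indeterminate of degree $-1$, and $\ev$ sets all the $x_i$ to zero.

\begin{fact}[{\cite[Theorems 4.1, 4.6 and 4.7]{NST}}]\label{fact:grove}
The grove polynomials $\grove F(\xl)$ are a basis of $\ZZ[\beta][\xl]$ with $\ev\hat{\mathsf G}_H\grove F=\delta_{F,H}$. At $\beta=0$ they become the forest polynomials $\forest F$ of \cite{NT}, which are a basis of $\ZZ[\xl]$ with $\forest F$ homogeneous of degree $|F|$. The operators $\mathsf R_i$ and $\mathsf T_i$ preserve the $\NN$-span of the forest polynomials.
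\end{fact}

The last assertion is the lowest degree part of \cite[Theorem 4.7]{NST}.

\section{Additive pavings}\label{sec:paving}

Fix a basis $\tau_1,\ldots,\tau_r$ of $M$, and put $M^+=\sum\NN\tau_i$ and $R_+=\NN[e^{\tau_1}-1,\ldots,e^{\tau_r}-1]$. Note that $e^m$ and $e^m-1$ lie in $R_+$ for $m\in M^+$.

\begin{defn}
Let $Z=\bigsqcup_{u\in I}\Xo(u)$ be a decomposition of a projective $T$-variety into $T$-stable locally closed cells, where $I$ is a finite totally ordered set and each $\bigcup_{v\le u}\Xo(v)$ is closed. We call it an \emph{additive paving} if the following hold for every $u$.
\begin{enumerate}
\item[(A1)] $\Xo(u)=\operatorname{Spec}\CC[z_1,\ldots,z_k]$, where the $z_j$ are eigenfunctions whose weights lie in $M^+$ and are part of a basis of $M$.
\item[(A2)] The closure $X(u)$ is normal.
\item[(A3)] The action of $\mathbb G_a^k$ on $\Xo(u)$ by translations extends to $X(u)$.
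\end{enumerate}
\end{defn}

We write $|u|=k$ and identify $u$ with the origin of its cell, so that $Z^T=I$. Let $\OO_u$ be the class of $\OO_{X(u)}$, and let $\xi_u$ be the class of the ideal sheaf of $X(u)\setminus\Xo(u)$ in $X(u)$. Let $K_T^\bullet(Z)$ be the ring of functions $f\colon Z^T\to R$ with $f(p)\equiv f(q)\bmod 1-e^\mu$ whenever $p$ and $q$ lie on an irreducible $T$-stable curve of weight $\mu$. This is the usual equivariant $K$-theory ring, see Remark~\ref{rem:ring}. The goal of this section is the following theorem.

\begin{thm}\label{thm:paving}
If $Z$ has an additive paving, then $K_T^\bullet(Z)$ has $R$-bases $(g_u)$ and $(h_u)$ with
\[
\langle g_u,\xi_v\rangle=\langle h_u,\OO_v\rangle=\delta_{u,v}.
\]
The coefficient of $g_w$ in $g_ug_v$ and the coefficient of $h_w$ in $h_uh_v$ both lie in $(-1)^{|w|-|u|-|v|}R_+$.
\end{thm}

\subsection{Dual bases}

\begin{lem}\label{lem:bases}
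Both $(\xi_u)$ and $(\OO_u)$ are $R$-bases of $K^T_\bullet(Z)$, and the pairing identifies $K_T^\bullet(Z)$ with the dual module.
\end{lem}
\begin{proof}
Each family generates, by the localization sequence and homotopy invariance. Let $\mu_1,\ldots,\mu_k$ be the weights of the coordinates on $\Xo(u)$. Then $\varepsilon_v(\xi_u)=0$ for $v>u$ and $\varepsilon_u(\xi_u)=\prod_j(1-e^{\mu_j})^{-1}$, and likewise for $\OO_u$. Hence both families are bases.

The functions $g_u$ dual to the $\xi_u$ take values in $R$, since $g_u(p)=\langle g_u,[\OO_p]\rangle$. They satisfy the congruences, since on a curve $Y$ with fixed points $p,q$ and coordinate of weight $\mu$ at $p$ we have $[\OO_p]-[\OO_q]=(1-e^\mu)[\OO_Y(-q)]$. By triangularity, $g_u(v)=0$ for $v<u$ and $g_u(u)=\prod_j(1-e^{\mu_j})$.

Suppose $f\in K_T^\bullet(Z)$ vanishes at all $v<u$. The coordinate axes of $\Xo(u)$ join $u$ to earlier fixed points, so $f(u)$ is divisible by the pairwise coprime elements $1-e^{\mu_j}$. Subtracting a multiple of $g_u$ and continuing, we find that the $g_u$ span $K_T^\bullet(Z)$.
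\end{proof}

\begin{rem}\label{rem:ring}
By the lemma, $K_T^\bullet(Z)$ is the operational equivariant $K$-theory of \cite{AP}. In topological equivariant $K$-theory, the Thom classes of the cells lift to a basis with the same triangularity. So the last paragraph of the proof identifies that ring with $K_T^\bullet(Z)$ too, as in \cite{HHH}.
\end{rem}

In particular, identities in $K^T_\bullet(Z)$ can be checked after applying the maps $\varepsilon_p$.

\subsection{Rounded sheaves}
We call every orbit closure $Y\subset Z$ a face. It is the closure of a coordinate subspace $\mathring Y$ of a unique cell, and it is normal by (A2). We write $z_1,\ldots,z_k$ for the coordinates on $\mathring Y$ and $\mu_1,\ldots,\mu_k$ for their weights. These weights are a basis of $M_Y=M\cap V_Y$.

The closures of the hyperplanes $z_j=0$ are the \emph{coordinate facets} of $Y$. The others are the \emph{boundary facets}. Their union is $\partial Y=Y\setminus\mathring Y$, which lies in earlier cells. Put $\xi_Y=[\OO_Y(-\partial Y)]$. The next lemma is the only place where (A3) is used.

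\begin{lem}\label{lem:sign}
If $D$ is a boundary facet of $Y$, then $\nu_D(\mu_j)\le0$ for all $j$.
\end{lem}
\begin{proof}
The group of translations of $\mathring Y$ acts on $Y$. It is connected, so it preserves each component $D$ of $\partial Y$. If $z_j$ vanished along $D$, then so would its translate $z_j+1$, which is absurd.
\end{proof}

For $a=m+b$ with $m\in M$ and $b\in V_Y$, define
\[
\Theta(Y,a)=(-1)^{\dim Y}e^{-m}\Big[\OO_Y\Big(\sum_D\lfloor\nu_D(b)\rfloor D\Big)\Big]\in K_\bullet^T(Z),
\]
and put $\Theta(Y,a)=0$ if $a\notin M+V_Y$. Listing the eigenfunctions that are sections on the chart at $p$ gives
\begin{equation}\label{eq:loc}
\varepsilon_p\,\Theta(Y,a)=(-1)^{\dim Y}\sum_{m\in M,\ m+a\in C_p(Y)}e^m .
\end{equation}
So the definition does not depend on the decomposition of $a$, and $\Theta(Y,a-m)=e^m\Theta(Y,a)$ for $m\in M$. We have $\Theta(Y,0)=(-1)^{\dim Y}[\OO_Y]$. By Lemma~\ref{lem:sign},
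\begin{equation}\label{eq:small}
\Theta\Big(Y,\sum a_j\mu_j\Big)=(-1)^{\dim Y}\xi_Y\qquad\text{if all the $a_j$ are small and positive.}
\end{equation}

For $d\in V_Y$, let $\VV(Y,d)$ be the set of faces $E\subsetneq Y$ such that $\nu_D(d)<0$ for every facet $D\supseteq E$.

\begin{lem}\label{lem:limit}
For $a\in V$, $d\in V_Y$ and all small $\epsilon>0$,
\[
\Theta(Y,a+\epsilon d)=\Theta(Y,a)+\sum_{E\in\VV(Y,d)}\Theta(E,a).
\]
\end{lem}
\begin{proof}
Fix $p\in Y^T$ and $y\in(M+a)\cap V_Y$, and compare the contributions of $y$ to \eqref{eq:loc}. Each $\nu_D(y)$ lies in a fixed coset of $\ZZ$, so $\epsilon$ can be chosen independently of $y$. If $y\notin C_p(Y)$, then it contributes to neither side. If $y$ is interior to $C_p(Y)$, then it contributes once to each.

Otherwise $y$ is in the relative interior of $C_p(E_0)$ for a proper face $E_0$. Let $\Pi$ be a polytope that is a cross-section of $\sigma_{E_0}$. Its nonempty faces $\phi$ correspond to the faces $E_0\subseteq E\subsetneq Y$, with $\dim\phi=\dim Y-\dim E-1$. We have $y+\epsilon d\in C_p(Y)$ exactly when $d\geq 0$ on $\Pi$. So we must show that
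\[
\sum_{\phi\subset\{d<0\}}(-1)^{\dim\phi}=1\qquad\text{if $d$ is negative somewhere on }\Pi .
\]
For small $\eta>0$, the set $\Pi\cap\{d\le-\eta\}$ is a nonempty polytope and has Euler characteristic $1$. A face $\phi\subset\{d<0\}$ contributes $(-1)^{\dim\phi}$ to this count. The relative interior of any other face contributes either nothing or two open cells of consecutive dimensions. This proves the claim.
\end{proof}

\begin{prop}\label{prop:rec}\leavevmode
\begin{enumerate}
\item[(a)] Let $m\in M$ and $b=\sum b_j\mu_j\in V_Y$ with $0\le b_j<1$. For small $\epsilon>0$,
\[
\Theta(Y,m+b)=e^{-m}\Theta(Y,\epsilon b)+\sum_{0<s<1}\ \sum_{E\in\VV(Y,b)}\Theta(E,m+sb).
\]
\item[(b)] Let $Y$ be the coordinate facet $z=0$ of a face $Y'$, and let $\mu$ be the weight of $z$. If $a'=a+\delta\mu$ with $a\in V_Y$ and $0\le\delta<1$, then
\[
\Theta(Y,a)=(e^\mu-1)\,\Theta(Y',a')+\sum_{0<s\le1}\ \sum_{E\in\VV(Y',\mu)}\Theta(E,a'-s\mu).
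\]
\end{enumerate}
The sums have finitely many nonzero terms. The faces $E$ lie in $\partial Y$ in (a), and in $\partial Y'$ in (b).
\end{prop}
\begin{proof}
A nonzero term requires a linear function $\nu_D$, nonconstant along the segment in question, to take an integer value. So there are finitely many. The coordinate facets have $\nu_D(b)\ge0$ and $\nu_D(\mu)\ge0$, so the faces $E$ lie in boundary facets.

(a) Consider the step function $s\mapsto\Theta(Y,m+sb)$ on $(0,1]$. For a coordinate facet, $\lfloor\nu_D(sb)\rfloor$ is zero. For a boundary facet it is left continuous in $s$, by Lemma~\ref{lem:sign}. So the function is left continuous. Now add up its jumps using Lemma~\ref{lem:limit}.

(b) Let $\psi(s)=\Theta(Y',a'+s\mu)$, so that $\psi(0)-\psi(-1)=(1-e^\mu)\Theta(Y',a')$. By Lemma~\ref{lem:limit}, the jumps $\psi(s+0)-\psi(s)$ for $-1\le s<0$ add up to the double sum. Lemma~\ref{lem:sign} gives $\VV(Y',-\mu)=\{Y\}$, so $\psi(s)-\psi(s-0)=-\Theta(Y,a'+s\mu)$. For $-1<s\le0$ this vanishes unless $s=-\delta$, where it equals $-\Theta(Y,a)$. Adding all the jumps gives the formula.
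\end{proof}

Call $a\in V$ \emph{low} if its coordinates in the basis $(\tau_i)$ are all less than $1$. If $m\in M$ is low, then $e^{-m}\in R_+$. Call $a$ \emph{generic for $Y$} if $a\in M+V_Y$ and $a$ lies in no rational affine subspace of dimension less than $\dim Y$. Let $\overline{\mathcal P}$ be the $R_+$-span of the $(-1)^{|u|}\OO_u$, and let $\mathring{\mathcal P}$ be the $R_+$-span of the $(-1)^{|u|}\xi_u$.

\begin{prop}\label{prop:pos}
If $a$ is low, then $\Theta(Y,a)\in\overline{\mathcal P}$. If $a$ is also generic for $Y$, then $\Theta(Y,a)\in\mathring{\mathcal P}$.
\end{prop}
\begin{proof}
We first check that Proposition~\ref{prop:rec} preserves the hypotheses. The arguments in the double sums are obtained from $m+b$ or $a'$ by subtracting nonnegative combinations of elements of $M^+$. So they are low if $m+b$ or $a'$ is. Suppose $m+b$ is generic for $Y$, and let $0<s<1$. If $m+sb$ lay in a rational affine subspace of dimension at most $\dim Y-2$, then the affine span of this subspace and $m$ would contain $m+b$, a contradiction. Hence in each nonzero term of (a), $E$ is a facet and $m+sb$ is generic for $E$. The same holds in (b) when $a'$ is generic for $Y'$, by adding the rational direction $\mu$ to the subspace.

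We now induct on the cell containing $\mathring Y$. The faces $E$ in the double sums belong to earlier cells, so the induction hypothesis applies to those sums.

We claim that $\Theta(Y,0)\in\overline{\mathcal P}$ and $(-1)^{\dim Y}\xi_Y\in\mathring{\mathcal P}$. This holds by definition if $\mathring Y$ is the whole cell. Otherwise $Y$ is a coordinate facet of a face $Y'$ belonging to the same cell, and by descending induction on dimension we may assume the claim for $Y'$. The first assertion then follows from (b) with $a'=0$. The second follows from (b) and \eqref{eq:small}, taking for $a'$ a small positive combination of the weights of $Y'$ that is generic for $Y'$.

Finally let $a\in M+V_Y$ be low, and write $a=m+b$ as in (a). Then $m$ is low, so $e^{-m}\in R_+$. The class $\Theta(Y,\epsilon b)$ lies in $\overline{\mathcal P}$ by Lemma~\ref{lem:limit}, the claim and the induction hypothesis. If $a$ is generic, then every $b_j$ is positive, and this class equals $(-1)^{\dim Y}\xi_Y\in\mathring{\mathcal P}$. In both cases (a) finishes the proof.
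\end{proof}

\subsection{The diagonal}
Fix a face $Y$, and choose $\lambda\in V_Y^*$ lying in no proper rational subspace. Suppose $\sigma_E\cap(\sigma_{E'}+\lambda)$ is nonempty for two faces $E,E'$ of $Y$. Then the rational cone $\sigma_E-\sigma_{E'}$ is full-dimensional and has $\lambda$ in its interior. It follows that $V_E\cap V_{E'}=0$, that the relative interiors of $\sigma_E$ and $\sigma_{E'}+\lambda$ meet, and that the intersection has dimension $\dim Y-\dim E-\dim E'$.

For $a\in M+V_Y$, let $\mathcal D(Y,a)$ be the set of quadruples $(E,E',b,b')$ such that
\begin{itemize}
\item $\sigma_E\cap(\sigma_{E'}+\lambda)$ is nonempty and bounded,
\item $b\in M+V_E$ and $b'\in M+V_{E'}$ have all their $\tau$-coordinates in $[0,1)$, and
\item $b+b'-a\in M$.
\end{itemize}
This set is finite, because $V_E\cap V_{E'}=0$.

\begin{prop}\label{prop:diag}
For all functions $f,f'\colon Z^T\to R$,
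\[
\langle ff',\Theta(Y,a)\rangle=\sum_{(E,E',b,b')\in\mathcal D(Y,a)}e^{b+b'-a}\,\langle f,\Theta(E,b)\rangle\,\langle f',\Theta(E',b')\rangle .
\]
\end{prop}
\begin{proof}
Fix $p,q\in Y^T$. We compute the coefficient of $f(p)f'(q)$ on the right. As $V_E\cap V_{E'}=0$, each point of $C_p(E)+C_q(E')$ is a sum in only one way. So by \eqref{eq:loc}, the quadruples with given $E\ni p$ and $E'\ni q$ contribute
\begin{equation}\label{eq:pair}
(-1)^{\dim E+\dim E'}\sum_{m\in M,\ m+a\in C_p(E)+C_q(E')}e^m .
\end{equation}
These pairs $(E,E')$ correspond bijectively to the bounded nonempty faces $\phi=\sigma_E\cap(\sigma_{E'}+\lambda)$ of the polyhedron $\Pi=\sigma_p\cap(\sigma_q+\lambda)$, which contains no line. If $\Pi$ is empty, then $p\ne q$ and the coefficient is zero.

Suppose $\Pi$ is nonempty, and regard $y\in V_Y$ as a linear function on it. The normal cone of an intersection of two polyhedra is the sum of their normal cones. Hence $y\in C_p(E)+C_q(E')$ if and only if $\phi$ is contained in the face of $\Pi$ on which $y$ is minimized. That face exists exactly when $y\in(\sigma_p\cap\sigma_q)^\vee=C_p(Y)+C_q(Y)$. For a nonempty polyhedron without lines, the sum of $(-1)^{\dim\phi}$ over its bounded nonempty faces is $1$. Therefore the series \eqref{eq:pair} add up to
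\[
(-1)^{\dim Y}\sum_{m\in M,\ m+a\in C_p(Y)+C_q(Y)}e^m .
\]
If $p=q$, this is $\varepsilon_p\Theta(Y,a)$. If $p\ne q$, then $C_p(Y)+C_q(Y)$ is invariant under translation by some nonzero $m_0\in M$. The series is then annihilated by $1-e^{m_0}$, so it represents $0\in\mathbb K$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:paving}}
The bases exist by Lemma~\ref{lem:bases}. Let $Y=X(w)$ and let $a\in V_Y$ be low. For $(E,E',b,b')\in\mathcal D(Y,a)$, the points $b$, $b'$ and $a-b-b'$ are low. In particular $e^{b+b'-a}\in R_+$.

Take $a=0$. Proposition~\ref{prop:pos} gives $\langle h_u,\Theta(E,b)\rangle\in(-1)^{|u|}R_+$ and $\langle h_v,\Theta(E',b')\rangle\in(-1)^{|v|}R_+$. By Proposition~\ref{prop:diag},
\[
(-1)^{|w|}\langle h_uh_v,\OO_w\rangle=\langle h_uh_v,\Theta(Y,0)\rangle\in(-1)^{|u|+|v|}R_+ .
\]
Next take $a$ as in \eqref{eq:small} and generic for $Y$. We have $a\in b+b'+M$ and $\dim E+\dim E'\le\dim Y$. So $b$ is generic for $E$ and $b'$ is generic for $E'$, since otherwise $a$ would lie in a rational affine subspace of dimension less than $\dim Y$. The same two propositions now give $(-1)^{|w|}\langle g_ug_v,\xi_w\rangle\in(-1)^{|u|+|v|}R_+$. \qed

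\begin{cor}\label{cor:coh}
The basis of $H_T^\bullet(Z)$ dual to the classes $[X(u)]$ has its structure constants in $\NN[-\tau_1,\ldots,-\tau_r]$. Here the origin of a one-dimensional representation has class equal to its weight.
\end{cor}
\begin{proof}
Expand each $e^m$ as an exponential series. Then $\varepsilon_p(\OO_u)$ has order at least $-|u|$, and its term of degree $-|u|$ is the equivariant multiplicity of $X(u)$ at $p$ \cite[Section 4]{Br97}. These multiplicities form a triangular matrix with nonzero diagonal, whose inverse lists the localizations of the dual basis. Hence $h_u(p)$ has order at least $|u|$, and its term of that degree is the localization of the class dual to $[X(u)]$.

It follows that $\langle h_uh_v,\OO_w\rangle$ has order at least $k=|u|+|v|-|w|$, and its term of degree $k$ is the cohomological structure constant. Since $e^{\tau_i}-1=\tau_i+\cdots$, Theorem~\ref{thm:paving} shows that this term is $(-1)^k$ times a form of degree $k$ in the $\tau_i$ with nonnegative integer coefficients.
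\end{proof}

\begin{rem}
Propositions~\ref{prop:rec} and~\ref{prop:diag} and Lemma~\ref{lem:limit} compute all these structure constants from the fans of the faces, with no cancellation. Condition (A3) cannot be omitted. Consider the toric surface with rays $(1,0)$, $(0,1)$, $(-1,1)$, $(0,-1)$, paved by the chart of the positive quadrant, two lines and a point. Conditions (A1) and (A2) hold for the standard basis of $M$. However, the divisor of the ray $(0,1)$ belongs to the dual basis in cohomology and has self-intersection $-1$.
\end{rem}

\section{Coxeter flag varieties and applications to positivity}

We return to the group $G$ and take $\tau_i=-\alpha_i$. Let $P\supseteq B$ be a parabolic subgroup with Weyl group $W_P$, let $\pi\colon G/B\to G/P$ be the projection, and put $\cfl_c^P=\pi(\cfl_c)$. This family includes the quasisymmetric Grassmannians of \cite{QGr}. We now prove our main result.

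\begin{thm}\label{thm:coxeter}
Let $c$ be any Coxeter element.
\begin{enumerate}
\item Each nonempty set $\NC_c\cap xW_P$ has a Bruhat minimum $u$, and $\pi$ maps $\Xo(u)$ isomorphically onto $\cfl_c^P\cap BxP/P$. These cells form an additive paving of $\cfl_c^P$.
\item For both dual bases $(g_u)$ and $(h_u)$ of $K_T^\bullet(\cfl_c^P)$, the coefficient of the element indexed by $w$ in the product of those indexed by $u$ and $v$ lies in $(-1)^{|w|-|u|-|v|}R_+$.
\item Let $w$ be a minimal coset representative. After restriction to $\cfl_c^P$, the coefficient of $g_u$ in $[\OO_{X_w}]$ and the coefficient of $h_u$ in $[\OO_{X_w}(-\partial X_w)]$ lie in $(-1)^{|u|-\ell(w)}R_+$.
\end{enumerate}
\end{thm}

\subsection{Cells as orbits}
For $u\in\NC_c$ put $S_u=-u\,\Cl_c^+(u)$. The next lemma should be compared with the cluster charts of \cite{BGST}.

\begin{lem}\label{lem:orbit}
The set $S_u$ consists of positive roots, and the groups $U_\gamma$ for $\gamma\in S_u$ commute. Their product $A_u$ acts simply transitively on $\Xo(u)$. Moreover $S_u=\Cl^+_{c^{-1}}(u^{-1})$.
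\end{lem}
\begin{proof}
By Fact~\ref{fact:cluster}, $S_u$ is part of a basis of $M$, and the cone it spans contains no other root. Identify $BuB/B$ with the product, in some order, of the $U_\gamma$ with $\gamma>0>u^{-1}\gamma$. The coordinate on the factor $U_\gamma$ is an eigenfunction of weight $-\gamma$. By Fact~\ref{fact:cfl}(2), it vanishes on $\Xo(u)$ unless $\gamma$ lies in the cone spanned by $S_u$, that is, unless $\gamma\in S_u$. As $\Xo(u)$ is closed in $BuB/B$ and has dimension $|S_u|$, every $\gamma\in S_u$ occurs among the factors and $\Xo(u)$ is the product of these $U_\gamma$. For distinct $\gamma,\gamma'\in S_u$, no $i\gamma+j\gamma'$ with $i,j>0$ is a root. So the groups commute by Chevalley's commutator formula.

The curve $\overline{U_\gamma uB/B}$ joins $u$ to $s_\gamma u$. Hence Fact~\ref{fact:cfl}(1) gives
\[
S_u=\{\gamma>0:u>s_\gamma u\in\NC_c\},\qquad\text{and so}\qquad \Cl_c^+(u)=\{\alpha>0:u>us_\alpha\in\NC_c\}.
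\]
Applying the second formula to $c^{-1}$ and $u^{-1}$ proves the last assertion.
\end{proof}

The group $A_u$ acts on $G/B$, so it preserves the closure $X(u)$ of its orbit. Richardson varieties are normal, so Fact~\ref{fact:cfl}(3) gives (A2). Thus the cells $\Xo(u)$, ordered by a linear extension of the Bruhat order, form an additive paving of $\cfl_c$. This proves Theorem~\ref{thm:coxeter}(1) for $P=B$. For other $P$ we need one more lemma. Fix a dominant weight $\omega\in M$ with stabilizer $W_P$.

\begin{lem}\label{lem:connected}
For $x\in\NC_c$, the fiber $\cfl_c\cap\pi^{-1}(xP)$ is connected.
\end{lem}
\begin{proof}
Write $X(x)=w^{-1}X^{wc'}_w$, and choose a saturated Bruhat chain $w=v_0<\cdots<v_k=wx$. The varieties $Y_i=w^{-1}X^{v_i}_w$ are faces of $X(x)$ of dimension $i$. Write $w^{-1}v_i=s_{\gamma_i}w^{-1}v_{i-1}$. The curve $w^{-1}X^{v_i}_{v_{i-1}}$ has weight $\pm\gamma_i$. It lies in $Y_i$, and it meets $Y_{i-1}$ without lying in it. So $\gamma_1,\ldots,\gamma_k$ is a basis of $V_Y$ for $Y=Y_k$, and $V_Y=\Mov(x)$.

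Since $Y$ contains $x$, the space $\mathring Y$ is a coordinate subspace of $\Xo(x)$. Its set of weights $S$ is contained in $S_x\cap\Mov(x)$. Since $Y$ also contains the identity, the ratio of the extremal Pl\"ucker coordinates for $\omega$ and $x\omega$ is a nonzero regular function on $\mathring Y$. So $\mu=\omega-x\omega$ lies in the cone spanned by $S$.

By Lemma~\ref{lem:orbit}, this cone belongs to the fan of Fact~\ref{fact:cluster} for $c^{-1}$. Let $S(\mu)\subseteq S$ be the set of roots spanning the smallest cone of that fan containing $\mu$. Let $x_0$ be the join in $\NC_c$ of the reflections in these roots. Then $x_0$ depends only on the coset $xW_P$, and $x_0\le_{\mathrm{abs}}x$.

If $x_0\le_{\mathrm{abs}}y\le_{\mathrm{abs}}x$, then $\mu\in\Mov(y)$. The vector $x\omega-y\omega=(\omega-y\omega)-\mu$ therefore lies in $\Mov(y)$. It also lies in $\Mov(xy^{-1})$, so it is zero. Thus a saturated chain from $x_0$ to $x$ in $\NC_c$ stays in $xW_P$. By Fact~\ref{fact:cfl}(1), its consecutive elements are joined by $T$-stable curves in the fiber. So all fixed points of the fiber lie in the connected component of $x_0$. Every component contains a fixed point, so the fiber is connected.
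\end{proof}

\subsection{Proof of Theorem~\ref{thm:coxeter}}
(1) For $x\in\NC_c$ write $A_x=A'_x\times A''_x$, where $A''_x$ is the product of the factors $U_\gamma$ with $\gamma$ orthogonal to $x\omega$. The group $A''_x$ fixes $xP$. The group $A'_x$ lies in the $x$-conjugate of the unipotent radical opposite to $P$, so $a\mapsto axP$ is an isomorphism from $A'_x$ onto $\pi(\Xo(x))$.

The fiber of $\cfl_c$ over $xP$ is thus paved by the affine spaces $A''_yyB/B$ for $y\in\NC_c\cap xW_P$. The number of zero-dimensional cells in a paving is the rank of $H_0$. By Lemma~\ref{lem:connected}, there is exactly one $u\in\NC_c\cap xW_P$ with $A''_u$ trivial.

If $x\neq u$, choose a factor $U_\gamma$ of $A''_x$ and put $y=s_\gamma x$. Then $y\in\NC_c\cap xW_P$, $y<x$, and $yB\in X(x)$. Since $A_x\subset B$ preserves $X(x)$, we have $A_xyB/B\subset\cfl_c\cap ByB/B=\Xo(y)$. Projecting gives $\pi(\Xo(x))\subset\pi(\Xo(y))$. Iterating, we find that $u$ is the Bruhat minimum and that
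\[
\cfl_c^P\cap BxP/P=\pi(\Xo(u))=A_uuP/P\cong A_u .
\]
This gives (A1) and (A3). The closure $\pi(X(u))$ is a translate of a projected Richardson variety, so it is normal \cite{KLS}.

(2) This is Theorem~\ref{thm:paving}.

(3) The two coefficients are the Euler characteristics in Fact~\ref{fact:agm} for $Y=\pi(X(u))$ and $\partial=\partial Y$, so we check its hypotheses. A normal toric variety is Cohen--Macaulay with rational singularities. The divisor $\partial Y$ is the zero set on $Y$ of the extremal Pl\"ucker coordinate for $u\omega$, which is a section of an ample line bundle. For large $N$, the sheaf $\OO_Y(-\partial Y)$ is the rounded sheaf for $b=(\mu_1+\cdots+\mu_k)/N$. It is therefore a direct summand of the pushforward of $\OO_Y$ under the finite map extending the $N$th power map of the torus. So it is a maximal Cohen--Macaulay sheaf, and $\partial Y$ is Cohen--Macaulay. \qed

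\medskip
The Coxeter Schubert classes $\mathfrak S_u^{\NC}$ of \cite{BGST} are dual to the $[X(u)]$. Corollary~\ref{cor:coh} therefore answers \cite[Question 1.3]{BGST}.

\begin{cor}
For every $G$ and $c$, the structure constants of the classes $\mathfrak S_u^{\NC}$ lie in $\NN[\alpha_1,\ldots,\alpha_r]$ in $H_T^\bullet(\cfl_c)$, and in $\NN$ in $H^\bullet(\cfl_c)$.
\end{cor}

\section{Double grove polynomials}

Write $\bar a=1+\beta a$ and $a\ominus b=(a-b)/\bar b$. Let $\Lambda=\ZZ[\beta][t_j,\bar t_j^{-1}:j\ge1]$.

The cells of $\qfl_n$ are indexed by $\For_n$, and the class $\xi_F$ is the one denoted $[\OO_{\Xo(F)}]$ in \cite{NST}. At $\beta=-1$ we interpret $\bar x_i$ as the class of the tautological quotient $\mathcal F_i/\mathcal F_{i-1}$, and $\bar t_j$ as the $j$th character of the diagonal torus of $\mathrm{GL}_n$. This torus acts through the adjoint torus, and we extend scalars accordingly. We then have
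\begin{equation}\label{eq:root}
e^{-\alpha_j}-1=\bar t_{j+1}/\bar t_j-1=\beta\,(t_{j+1}\ominus t_j).
\end{equation}

\subsection{Definition of double grove polynomials}
We label each internal node of $F$ by the last leaf of its left subtree, and write $L(F)$ for the set of labels. Thus $j\in L(F)$ exactly when the leaves $j$ and $j+1$ lie in the same tree. For $j\notin L(F)$, let $F\vee j$ be obtained by joining the trees containing $j$ and $j+1$ under a new root. Put $\epsilon(F,j)=1$ if $j+1\in L(F)$, and $\epsilon(F,j)=0$ otherwise. This records whether the new root has an internal right child. Let $\kappa_F$ be the product of $\bar t_j$ over the labels $j$ of the nodes that are not right children.

Let $\Omega_n=\omega_n\omega_{n-1}\cdots\omega_1$ be the concatenation of the words
\[
\omega_k=(\underline n,\underline{n-1},\ldots,\underline{k+1},\ k,k+1,\ldots,n).
\]
In $\omega_k$, we attach the pair $(a,b)=(t_j,t_k)$ to the letter $\underline j$, and the pair $(a,b)=(x_k,t_j)$ to the letter $j$. A \emph{reading} of $\Omega_n$ starts with the empty forest and goes through the letters from left to right. Suppose the current forest is $H$ and the letter has value $j$. If $j\in L(H)$, the letter is ignored. Otherwise put $\epsilon=\epsilon(H,j)$, and do one of the following:
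\begin{itemize}
\item keep $H$, with weight $(\bar a/\bar b)^\epsilon$, or
\item replace $H$ by $H\vee j$, with weight $(a-b)/\bar b^{\,\epsilon}$.
\end{itemize}
The weight of a reading is the product of the weights of its steps.

\begin{defn}
For $F\in\For_{n+1}$, the \emph{double grove polynomial} $\grove F(\xl;\tl)$ is $\kappa_F^{-1}$ times the total weight of the readings of $\Omega_n$ that end at $F$.
\end{defn}

Letters larger than every label of $F$ are passed with weight $1$, so this does not depend on $n$. At $\beta=0$ it is the vine formula for double forest polynomials \cite{BGNST1}, with the word reversed.

\begin{eg}
Let $F$ have a single node, with label $2$. Three readings of $\Omega_2=(2,\underline2,1,2)$ end at $F$, and
\[
\grove F(\xl;\tl)=\frac1{\bar t_2}\Big((x_2-t_2)\frac{\bar x_1}{\bar t_1}+(t_2-t_1)\frac{\bar x_1}{\bar t_1}+(x_1-t_2)\Big)=\frac1\beta\Big(\frac{\bar x_1\bar x_2}{\bar t_1\bar t_2}-1\Big).
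\]
\end{eg}

\begin{thm}\label{thm:double}
The double grove polynomials are a $\Lambda$-basis of $\Lambda[\xl]$, and $\grove F(\xl;0)=\grove F(\xl)$. For $F\in\For_n$ and $\beta=-1$, the polynomial $\grove F(\xl;\tl)$ represents the class $g_F\in K_T^\bullet(\qfl_n)$.
\end{thm}

\subsection{Proof of Theorem~\ref{thm:double}}
For $f\in\Lambda[\xl]$ we define a polynomial $\mathsf D_Ff$ with one variable for each tree of $F$, starting from $\mathsf D_\varnothing f=f$. Given $j\notin L(F)$, write $\mathsf D_Ff=\varphi(y,y')$, displaying only the variables of the trees containing $j$ and $j+1$. With $\epsilon=\epsilon(F,j)$, set
\begin{equation}\label{eq:D}
(\mathsf D_{F\vee j}f)(y)=\frac{\bar t_j^{\,\epsilon}\,\varphi(y,t_j)-\bar y^{\,\epsilon}\,\varphi(t_j,y)}{y-t_j}.
\end{equation}
Steps in disjoint subtrees involve disjoint variables, so $\mathsf D_F$ is well defined. Let $\chi_F(f)\in\Lambda$ be $\kappa_F$ times the value of $\mathsf D_Ff$ when each tree receives the value $t_i$, where $i$ is its last leaf.

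\begin{lem}\label{lem:chi}
At $\tl=0$ we have $\chi_F=\ev\hat{\mathsf G}_F$. At $\beta=-1$ we have $\chi_F(f)=\langle f,\xi_F\rangle$ for $F\in\For_n$ and $f$ involving only $x_1,\ldots,x_n,t_1,\ldots,t_n$.
\end{lem}
\begin{proof}
The step \eqref{eq:D} is multiplication by $(1+\beta y')^\epsilon$ followed by the operator
\[
\mathsf E_j\varphi=\frac{\varphi(y,t_j)-\varphi(t_j,y)}{y-t_j}
\]
of \cite{BGNST1}. Assign the factor $1+\beta y'$ to the right child whose output variable is $y'$, and distribute $\kappa_F$ over the other nodes. Then the node $j$ acts by $\bar y\,\mathsf E_j$ if it is a right child, and by $\bar t_j\mathsf E_j$ otherwise. At $\tl=0$ this is the definition of $\hat{\mathsf G}_F$.

For the second assertion we use the construction of the cells in \cite[Section 3]{BGNST2} and \cite[Section 5]{NST}. Let $i$ label a terminal node. Then $X(F)$ is the projectivization of the sum of $\mathcal F_i/\mathcal F_{i-1}$ and the $i$th character over $X(F/i)$, where the torus acts on the base by omitting its $i$th coordinate. Write $y$ for the class $x_i$ on the base. There are two sections $\Psi^+$ and $\Psi^-$, on which $(x_i,x_{i+1})$ restricts to $(y,t_i)$ and $(t_i,y)$. Their conormal classes are $\bar y/\bar t_i$ and $\bar t_i/\bar y$. The cell $\Xo(F)$ is the preimage of $\Xo(F/i)$, with $\Psi^+$ removed if the node is a right child and $\Psi^-$ removed otherwise.

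So $\xi_F$ is the pullback of $\xi_{F/i}$ twisted by $\OO(-\Psi^\pm)$. By localization, the pushforward of $\varphi\cdot\OO(-\Psi^-)$ is
\[
\frac{\varphi(y,t_i)}{1-\bar y/\bar t_i}+\frac{(\bar t_i/\bar y)\,\varphi(t_i,y)}{1-\bar t_i/\bar y}=\bar t_i\,\mathsf E_i\varphi .
\]
In the same way, the pushforward of $\varphi\cdot\OO(-\Psi^+)$ is $\bar y\,\mathsf E_i\varphi$. The assertion follows by induction, since $X(\varnothing)$ is the standard flag.
\end{proof}

\begin{lem}\label{lem:expand}
For $f\in\Lambda[\xl]$ we have $f=\sum_F\chi_F(f)\,\grove F(\xl;\tl)$, with finitely many nonzero terms.
\end{lem}
\begin{proof}
Let $f\in\Lambda[x_1,\ldots,x_m]$ have degree $d$ in $\xl$, and suppose $\mathsf D_Ff\ne0$. A terminal node with label greater than $m$ would annihilate $f$. So a node with label $j>m$ has a leaf as its right child and an internal left child, and in particular $j-1\in L(F)$. Steps with $\epsilon=0$ lower the degree, and the other steps do not raise it. Hence $F$ has at most $d$ labels greater than $m$, and all its labels are at most $m+d$.

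Fix $n>m+d$. We consider forests with labels at most $n$, and call the tree containing the leaf $n+1$ the last tree. By the previous paragraph, $\mathsf D_Ff$ never depends on the variable of the last tree or of any tree after it.

For $L(F)\subset\{k+1,\ldots,n\}$, let $A_k(F)$ be the value of $\mathsf D_Ff$ when the first $k$ trees receive $x_1,\ldots,x_k$ and each other tree receives the $t$-variable of its last leaf. Then $A_n(\varnothing)=f$ and $A_0(F)=\kappa_F^{-1}\chi_F(f)$. It suffices to show that $A_k(F)$ is the weighted sum of the $A_{k-1}(H)$ over the readings of $\omega_k$ that lead from $F$ to $H$.

For $(a,b)=(y,t_j)$ and also for $(a,b)=(t_j,y)$, equation \eqref{eq:D} can be rewritten as
\[
\varphi(a,b)=(\bar a/\bar b)^\epsilon\,\varphi(b,a)+\frac{a-b}{\bar b^{\,\epsilon}}\,(\mathsf D_{F\vee j}f)(y).
\]
That is, a value $y$ can be moved across $t_j$ at the gap between the leaves $j$ and $j+1$. The two values are exchanged or the two trees are joined, with the weights used in a reading.

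In $A_k(F)$, change the value of the last tree to $y=t_k$. Move it leftwards across the gaps $j=n,\ldots,k+1$ that are not labels. Throughout, each tree to the right of $y$ holds the $t$-variable of the last leaf of the preceding tree. This reads the underlined letters of $\omega_k$. At the end, every tree after the leaf $k$, up to the last tree, holds such a value.

Now move $y=x_k$ rightwards across the gaps $j=k,\ldots,n$ that are not labels. This reads the remaining letters, and each tree left behind holds the $t$-variable of its own last leaf. Finally change the value $x_k$ on the last tree to $t_{n+1}$. The resulting terms are the $A_{k-1}(H)$.
\end{proof}

We can now finish the proof of Theorem~\ref{thm:double}. Apply Lemma~\ref{lem:expand} to $f=\grove F(\xl)$ and set $\tl=0$. By Lemma~\ref{lem:chi} and Fact~\ref{fact:grove}, this gives $\grove F(\xl)=\grove F(\xl;0)$. So any finite set of double grove polynomials has a maximal minor of coefficients that is nonzero at $\tl=0$, and they are linearly independent over $\Lambda$. Lemma~\ref{lem:expand} now shows that they are a basis and that $\chi_H(\grove F(\xl;\tl))=\delta_{F,H}$. By Lemma~\ref{lem:chi}, this says that they represent the $g_F$. \qed

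\subsection{Positive expansions}
Let $\mathfrak G_w(\xl;\tl)$ be the double Grothendieck polynomials, normalized so that the longest element of $S_n$ gives $\prod_{i+j\le n}(x_i\ominus t_j)$. At $\beta=-1$ they represent the classes $[\OO_{X_w}]$ \cite{FL}. The next result specializes at $\tl=0$ to \cite[Corollaries 4.8 and 4.9]{NST}, and at $\beta=0$ to the positivity theorems of \cite{BGNST1}.

\begin{cor}
Double Grothendieck polynomials, and products of double grove polynomials, expand into double grove polynomials with coefficients in $\NN[\beta,\ t_2\ominus t_1,\ t_3\ominus t_2,\ldots]$.
\end{cor}
\begin{proof}
The coefficient $\chi_H(\grove F\grove{F'})$ is homogeneous of degree $k=|F|+|F'|-|H|$, and $\chi_H(\mathfrak G_w)$ is homogeneous of degree $k=\ell(w)-|H|$. Choose $n$ so that the forests lie in $\For_n$ and $w\in S_n$. By Lemma~\ref{lem:chi} and Theorems~\ref{thm:double} and~\ref{thm:coxeter}, each coefficient specializes at $\beta=-1$ to $(-1)^kQ(e^{-\alpha_1}-1,\ldots)$, for a polynomial $Q$ with coefficients in $\NN$. By homogeneity and \eqref{eq:root}, the coefficient itself is $\beta^{-k}Q(\beta(t_2\ominus t_1),\ldots)$. It has no pole at $\beta=0$, so $Q$ has no terms of degree less than $k$.
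\end{proof}

We end with the question of \cite[Remark 4.10]{NST}, which concerns the polynomials at $\tl=0$.

\begin{cor}
For every indexed forest $F$,
\[
\forest F=\sum_{|H|\ge|F|}(-\beta)^{|H|-|F|}\,b_F^H\,\grove H(\xl)\qquad\text{with }b_F^H\in\NN .
\]
\end{cor}
\begin{proof}
The coefficient of $\grove H(\xl)$ is $\chi_H(\forest F)$ at $\tl=0$. There the step \eqref{eq:D} becomes $\mathsf T_i-\epsilon\beta\mathsf R_i$, where $i$ is the position of the first of the two trees being joined. Expand the composite of these steps. We obtain a sum over the sets $S$ of nodes of $H$ having an internal right child, with terms $(-\beta)^{|S|}\ev\Phi_S\forest F$. Here $\Phi_S$ is a composite of $|S|$ operators $\mathsf R_i$ and $|H|-|S|$ operators $\mathsf T_i$. By Fact~\ref{fact:grove} we have $\ev\Phi_S\forest F\in\NN$. For degree reasons this number is zero unless $|S|=|H|-|F|$.
\end{proof}

\end{document}
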